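\documentclass[a4paper,12pt]{article}

\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the central limit theorem\\ for the wave equation with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this article, we give a short proof of the quantitative central limit theorem of Balan, Huang, Wang, Xia and Yuan for the one-dimensional hyperbolic Anderson model, with temporally white noise of spatial Hurst index $H\in(\frac14,\frac12)$. The solution at a point depends only on the noise in a bounded strip, and the maximal correlation between two such strips is an integrable function of their distance. These two facts give the rate $R^{-1/2}$ in total variation, with no second Malliavin derivative and no pointwise or increment estimate for the first one. Spatial ergodicity, the limiting covariance and the functional limit theorem follow from the same three lemmas.
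\end{abstract}

\tableofcontents

\section{Introduction}

In the random field theory of Walsh \cite{Walsh86} and Dalang \cite{Dalang99}, an equation with spatially homogeneous noise and constant initial data has a solution which is stationary in space. Huang, Nualart and Viitasaari \cite{HNV20} showed that the fluctuations of its spatial averages can be quantified by the Malliavin--Stein method. Their work on the heat equation has since been extended to many models. Noises which are rougher in space than white noise have required particularly long arguments, because their covariance is not given by a non-negative measure.

We are concerned with one such model, the {\em hyperbolic Anderson model} (HAM):
\begin{equation}
\label{HAM}
\begin{dcases}
\frac{\partial^2u}{\partial t^2}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+u(t,x)\dot W(t,x), & t>0,\ x\in\R,\\
u(0,x)=1,\quad \frac{\partial u}{\partial t}(0,x)=0, & x\in\R.
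\end{dcases}
\end{equation}
To describe the noise, fix $H\in(\frac14,\frac12)$ and let $\cH$ be the completion of $C_c^\infty(\R_+\times\R)$ for the inner product
\begin{align}
\label{spectral}
\langle\varphi,\psi\rangle_{\cH}
&=c_H\int_0^\infty\!\int_{\R}\widehat\varphi(r,\xi)\,\overline{\widehat\psi(r,\xi)}\,|\xi|^{1-2H}\,d\xi\,dr\\
\label{Gagliardo}
&=C_H\int_0^\infty\!\int_{\R^2}\big(\varphi(r,y)-\varphi(r,z)\big)\big(\psi(r,y)-\psi(r,z)\big)|y-z|^{2H-2}\,dy\,dz\,dr.
\end{align}
Here $\widehat\varphi(r,\xi)=\int_\R e^{-i\xi y}\varphi(r,y)dy$, $c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}$ and $C_H=\frac{H(1-2H)}{2}$. The second line, known as the {\em Gagliardo representation}, follows from the first by Plancherel's theorem. The noise $W$ is an isonormal Gaussian process over $\cH$.

Let $G_t(x)=\frac12 1_{\{|x|<t\}}$. By a {\bf solution} of \eqref{HAM} we mean a predictable field $u$ such that
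\[
u(t,x)=1+\int_0^t\!\int_\R G_{t-r}(x-y)u(r,y)W(dr,dy)
\]
in the It\^o sense. Balan, Jolis and Quer-Sardanyons \cite{BJQ15,BJQ17} proved that the solution exists, is unique, and has the Wiener chaos expansion
\begin{equation}
\label{chaos}
u(t,x)=1+\sum_{n\ge1}u_n(t,x),\qquad u_n(t,x)=I_n\big(f_n(\cdot,t,x)\big).
\end{equation}
In this formula $I_n$ is the $n$-th multiple integral and
\[
f_n(\pmb t_n,\pmb x_n,t,x)=1_{T_n(t)}(\pmb t_n)\prod_{j=1}^nG_{t_{j+1}-t_j}(x_{j+1}-x_j),\qquad (t_{n+1},x_{n+1})=(t,x),
\]
where $\pmb x_n=(x_1,\ldots,x_n)$ and $T_n(t)=\{\pmb t_n;\,0<t_1<\ldots<t_n<t\}$. The objects of interest are
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-1\big)dx\qquad\mbox{and}\qquad\sigma_R^2(t)=\Var\big(F_R(t)\big).
\]
A {\em quantitative central limit theorem} (QCLT) bounds the distance between $F_R(t)/\sigma_R(t)$ and a standard normal variable $Z$. We use the total variation distance $d_{\rm TV}(X,Z)=\sup_B|\mathbb P(X\in B)-\mathbb P(Z\in B)|$, where $B$ ranges over the Borel sets.

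\medskip

The table below lists the results closest to ours. All concern the one-dimensional wave equation with temporally white noise, and the first three allow nonlinear coefficients. We write $D$ for the Malliavin derivative.

\begin{center}
\small
\begin{tabular}{|c||c|c|c|}\hline
Spatial noise & Reference & Rate & Main input\\ \hline\hline
White, $H=\frac12$ & \cite{LM26} & $R^{-1/2}$ (Kolmogorov) & finite-range dependence\\ \hline
White or regular, & \cite{DNZ20} & $R^{H-1}$ ($d_{\rm TV}$) & pointwise bound for $Du$\\
$H\in[\frac12,1)$ & \cite{BS26} (drift) & $R^{H-1}$ ($d_{\rm TV}$) & bounds for $Du$ and $D^2u$\\ \hline
Rough, $H\in(\frac14,\frac12)$ & \cite{BHWXY} & $R^{-1/2}$ ($d_{\rm TV}$) & increments of $Du$ and $D^2u$\\ \hline
\end{tabular}
\end{center}

The QCLT for \eqref{HAM} is due to Balan, Huang, Wang, Xia and Yuan \cite{BHWXY}. Following \cite{BNQZ22,NXZ22}, they apply a second-order Poincar\'e inequality and expand each inner product by \eqref{Gagliardo}. This calls for weighted integral bounds on the increments of $D_{r,z}u(t,x)$ and on the rectangular increments of $D^2u(t,x)$. They obtain these through an auxiliary wave equation with Dirac initial velocity, using estimates of Balan and Yuan \cite{BY24}.

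In this paper, we treat $Du(t,x)$ as a single vector of $\cH$ and never evaluate it at a point. We only need the following facts:
\begin{enumerate}[(i)]
\item the norm of this vector has a finite fourth moment, by hypercontractivity;
\item the vector is supported in a bounded strip around $x$ and depends only on the noise in that strip, because waves travel at finite speed;
\item the noises in two strips at distance $d$ have maximal correlation $O(d^{2H-2})$, which is integrable at infinity since $H<\frac12$.
\end{enumerate}

The results are the four theorems of \cite{BHWXY}, the principal one being Theorem \ref{QCLT}.

\begin{theorem}[Spatial ergodicity]
\label{EGD}
Let $t>0$. Then $\{u(t,x)\}_{x\in\R}$ is strictly stationary and mixing, hence ergodic.
\end{theorem}

\begin{theorem}[Limiting covariance]
\label{COV}
Let $q$ be the function defined in \eqref{def-q} below. For all $t,s\ge0$,
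\begin{equation}
\label{def-K}
\lim_{R\to\infty}\frac{\E[F_R(t)F_R(s)]}{R}=K(t,s)\coloneqq4\pi\int_0^{t\wedge s}(t-r)(s-r)\,q(r,0)\,dr,
\end{equation}
and $K(t,t)>0$ if $t>0$. Moreover, $K(t,s)=2\int_\R\Cov\big(u(t,x),u(s,0)\big)dx$, where the integral converges absolutely.
\end{theorem}

\begin{theorem}[QCLT]
\label{QCLT}
Let $t>0$. There is a constant $C$, depending only on $t$ and $H$, such that for every $R>0$,
\[
d_{\rm TV}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)\le CR^{-1/2}.
\]
\end{theorem}

\begin{theorem}[Functional CLT]
\label{FCLT}
The processes $\{R^{-1/2}F_R(t)\}_{t\ge0}$, $R\ge1$, have continuous modifications. As $R\to\infty$, these converge in law in $C([0,\infty))$ to the centered Gaussian process with covariance $K$.
\end{theorem}

The last assertion of Theorem \ref{COV} was left open in \cite[Remarks 3.1 and 3.2]{BHWXY}. Formula \eqref{def-K} also corrects the expression for the limit displayed there; see Remark \ref{rem-K}. Our references to \cite{BHWXY} are to its first arXiv version.

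Several ideas in the proof come from earlier work. Nourdin, Peccati and Yang \cite{NPY19} combined the Malliavin--Stein bound with Gebelein's inequality \cite{Geb41} to avoid second derivatives in the Breuer--Major theorem. Section \ref{sec-QCLT} adapts their computation, with strips of noise in place of single Gaussian variables. For fractional Brownian motion on two intervals, (iii) is due to Norros and Saksman \cite{NS09}, who found the exact asymptotics. We need it for unions of intervals, and give a direct proof. Finite speed of propagation was used for QCLTs by Balan and Stephenson \cite{BS26}, to bound $D^2u$, and by Li and Milesis \cite{LM26}, to obtain exact independence for white noise. The rough noise has no such independence, and (iii) replaces it. Finally, the Fourier computation of second moments follows \cite{BJQ17,BHWXY}, with cruder bounds.

\medskip

Section \ref{sec-prelim} recalls two general inequalities on Wiener space and proves three lemmas. The theorems are deduced in Section \ref{sec-main}. The only fact about \eqref{HAM} taken from the literature is that its solution is given by \eqref{chaos}.

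From now on we fix an arbitrary $T>0$, and all times lie in $[0,T]$. The letter $C$ stands for constants depending only on $T$ and $H$. We write $\|\cdot\|_p$ for the norm of both $L^p(\Omega)$ and $L^p(\Omega;\cH)$.

\section{Preliminary estimates}
\label{sec-prelim}

We use the standard notation of Malliavin calculus \cite{NP12,Nua06}. In particular, the operator $-L^{-1}$ annihilates constants and multiplies the $n$-th chaos by $1/n$.

The first general inequality is the Malliavin--Stein bound of Nourdin and Peccati \cite{NP09} (see also \cite[Proposition 2.2]{HNV20}). If $F\in\mathbb D^{1,2}$ has mean zero and variance $\sigma^2>0$, then
\begin{equation}
\label{MS}
d_{\rm TV}(F/\sigma,Z)\le\frac2{\sigma^2}\sqrt{\Var\big(\langle DF,-DL^{-1}F\rangle_\cH\big)}.
\end{equation}
The second is hypercontractivity: $\|Y\|_4\le3^{n/2}\|Y\|_2$ for $Y$ in the $n$-th chaos \cite[Corollary 2.8.14]{NP12}. The coordinates of $DY$ in an orthonormal basis $(e_k)$ of $\cH$ lie in the chaos of order $n-1$, so
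\begin{equation}
\label{hyper}
\|DY\|_4^2\le\sum_k\|\langle DY,e_k\rangle_\cH\|_4^2\le3^{n-1}\|DY\|_2^2=3^{n-1}n\|Y\|_2^2.
\end{equation}

\subsection{Decorrelation of the noise}

In this section, we establish (iii). For an open set $A\subset\R$, let $\cH_A$ be the closure of $C_c^\infty(\R_+\times A)$ in $\cH$, and let $\cW_A$ be the completed $\sigma$-field generated by $\{W(\varphi);\varphi\in\cH_A\}$. By the chaos decomposition for the restriction of $W$ to $\cH_A$, a square-integrable variable is $\cW_A$-measurable if and only if its $n$-th symmetric kernel lies in $\cH_A^{\otimes n}$ for every $n$.

\begin{lemma}
\label{lem-noise}
Let $A_1,A_2\subset\R$ be open sets of Lebesgue measure at most $\ell$, at distance $d$ from each other. Put $\kappa=(\ell/d)^{2-2H}$ if $d>\ell$, and $\kappa=1$ otherwise. Then:
\begin{enumerate}[{\rm a)}]
\item $|\langle\varphi_1,\varphi_2\rangle_\cH|\le\kappa\|\varphi_1\|_\cH\|\varphi_2\|_\cH$ whenever $\varphi_i\in\cH_{A_i}$;
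\item $|\Cov(Y_1,Y_2)|\le\kappa\|Y_1\|_2\|Y_2\|_2$ whenever $Y_i\in L^2(\Omega)$ is $\cW_{A_i}$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We may assume that $d>\ell$ and $\varphi_i\in C_c^\infty(\R_+\times A_i)$. For every $y$, the set $[y-\ell,y+\ell]\setminus A_i$ has measure at least $\ell$. Keeping in \eqref{Gagliardo} only the pairs $(y,z)$ with exactly one point in $A_i$, we get
\[
\|\varphi_i\|_\cH^2\ge2C_H\int_0^\infty\!\int_{A_i}\varphi_i(r,y)^2\int_{\R\setminus A_i}|y-z|^{2H-2}dz\,dy\,dr\ge2C_H\,\ell^{2H-1}\|\varphi_i\|_{L^2}^2,
\]
where $L^2=L^2(\R_+\times\R)$. On the other hand $\varphi_1\varphi_2=0$, so only the cross terms of \eqref{Gagliardo} contribute to the inner product. By the Cauchy--Schwarz inequality,
\begin{align*}
|\langle\varphi_1,\varphi_2\rangle_\cH|&=2C_H\left|\int_0^\infty\!\int_{A_1}\int_{A_2}\varphi_1(r,y)\varphi_2(r,z)|y-z|^{2H-2}dz\,dy\,dr\right|\\
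&\le2C_H\,d^{2H-2}\,\ell\,\|\varphi_1\|_{L^2}\|\varphi_2\|_{L^2}.
\end{align*}
Together, the two displays give a).

b) The passage from a) to b) is Gebelein's inequality, whose proof we include. Let $P_i$ be the orthogonal projection onto $\cH_{A_i}$. By a), $\|P_1P_2\|\le\kappa$. The symmetric kernels $g_{i,n}$ of $Y_i$ are fixed by $P_i^{\otimes n}$, and therefore
\begin{align*}
|\Cov(Y_1,Y_2)|&=\Big|\sum_{n\ge1}n!\,\big\langle g_{1,n},(P_1P_2)^{\otimes n}g_{2,n}\big\rangle_{\cH^{\otimes n}}\Big|\\
&\le\sum_{n\ge1}\kappa^n\,n!\,\|g_{1,n}\|_{\cH^{\otimes n}}\|g_{2,n}\|_{\cH^{\otimes n}}\le\kappa\|Y_1\|_2\|Y_2\|_2.\qedhere
\end{align*}
\end{proof}

We will mostly apply the lemma to the intervals $B_x=(x-2T,x+2T)$. Define
\[
\theta(x)=\min\big\{1,(16T/|x|)^{2-2H}\big\},\qquad\theta(0)=1.
\]
Since $H<\frac12$, we have $\theta\in L^1(\R)$. Take $A_1=B_x\cup B_y$, $A_2=B_{x'}\cup B_{y'}$ and $\ell=8T$, and let $m$ be the distance between $\{x,y\}$ and $\{x',y'\}$. If $m>16T$, then $d=m-4T\ge m/2$. Hence in all cases
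\begin{equation}
\label{kappa}
\kappa\le\theta(m)\le\theta(x-x')+\theta(x-y')+\theta(y-x')+\theta(y-y').
\end{equation}
For two single intervals $B_x$ and $B_{x'}$, the first inequality reads $\kappa\le\theta(x-x')$.

\subsection{Second moments of the solution}

In this section, we compute the covariance of $u$. With $r_+=\max(r,0)$, the Fourier transform of $G_r$ is $\hG_r(\eta)=\sin(r_+\eta)/\eta$, and $\hG_r(0)=r_+$. For $r,r'\le T$, it satisfies
\begin{equation}
\label{G-bounds}
|\hG_r(\eta)|\le\frac{1+T}{1+|\eta|}\qquad\mbox{and}\qquad|\hG_r(\eta)-\hG_{r'}(\eta)|\le|r-r'|.
\end{equation}
Let $q_1(r,\eta)=c_H|\eta|^{1-2H}$. For $n\ge2$, with the conventions $t_n=r$, $\eta_n=\eta$ and $\eta_0=0$, let
\[
q_n(r,\eta)=c_H^n\int_{T_{n-1}(r)}\int_{\R^{n-1}}\prod_{j=1}^{n-1}\hG_{t_{j+1}-t_j}(\eta_j)^2\prod_{j=1}^n|\eta_j-\eta_{j-1}|^{1-2H}\,d\pmb\eta_{n-1}\,d\pmb t_{n-1}.
\]
Finally, set
\begin{equation}
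\label{def-q}
q(r,\eta)=\sum_{n\ge1}q_n(r,\eta).
\end{equation}

\begin{lemma}
\label{lem-cov}
For $0<r\le T$, the function $q(r,\cdot)$ is continuous and
\begin{equation}
\label{q-bound}
0<q(r,\eta)\le C(1+|\eta|)^{1-2H}.
\end{equation}
For $t,s\in[0,T]$, $x,y\in\R$ and $n\ge1$, we have $\|u_n(t,x)\|_2^2\le C^n/n!$ and
\begin{equation}
\label{cov-n}
\E[u_n(t,x)u_n(s,y)]=\int_0^T\!\int_\R e^{-i\eta(x-y)}\,\hG_{t-r}(\eta)\hG_{s-r}(\eta)\,q_n(r,\eta)\,d\eta\,dr.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{G-bounds} and the inequality $|a-b|\le(1+|a|)(1+|b|)$, the integrand defining $q_n$ is at most
\[
(1+|\eta|)^{1-2H}\prod_{j=1}^{n-1}\frac{(1+T)^2}{(1+|\eta_j|)^{4H}}.
\]
This is integrable in $\pmb\eta_{n-1}$ because $H>\frac14$. As $T_{n-1}(r)$ has volume $r^{n-1}/(n-1)!$, we obtain
\begin{equation}
\label{qn-bound}
q_n(r,\eta)\le\frac{C^n}{n!}(1+|\eta|)^{1-2H}.
\end{equation}
The upper bound in \eqref{q-bound} follows, and so does the continuity, by dominated convergence. The integrand of $q_2$ is positive almost everywhere, so $q\ge q_2>0$.

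The noise is white in time and the kernels $f_n$ are supported on ordered times. Thus $f_n(\cdot,t,x)$ is orthogonal to every non-trivial permutation of $f_n(\cdot,s,y)$, and the left side of \eqref{cov-n} equals $\langle f_n(\cdot,t,x),f_n(\cdot,s,y)\rangle_{\cH^{\otimes n}}$. Integrating successively in $x_1,\ldots,x_n$, we find that the spatial Fourier transform of $f_n(\cdot,t,x)$ is
\[
1_{T_n(t)}(\pmb t_n)\,e^{-i\eta_nx}\prod_{j=1}^n\hG_{t_{j+1}-t_j}(\eta_j),\qquad\mbox{where }\eta_j=\xi_1+\ldots+\xi_j,\quad t_{n+1}=t.
\]
Now \eqref{spectral} and the change of variables $\pmb\xi_n\mapsto\pmb\eta_n$ give \eqref{cov-n}. By \eqref{G-bounds} and \eqref{qn-bound}, the integrand in \eqref{cov-n} has modulus at most $\frac{C^n}{n!}(1+|\eta|)^{-1-2H}$. This proves the bound on $\|u_n(t,x)\|_2^2$.
\end{proof}

\subsection{Localization of the solution and of its Malliavin derivative}

In this section, we establish (i) and (ii) for the two $\cH$-valued variables
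\begin{equation}
\label{UV}
\begin{split}
U(t,x)&=Du(t,x)=\sum_{n\ge1}Du_n(t,x),\\
V(t,x)&=-DL^{-1}u(t,x)=\sum_{n\ge1}\frac1nDu_n(t,x).
\end{split}
\end{equation}

\begin{lemma}
\label{lem-local}
There is a constant $M$, depending only on $T$ and $H$, such that for $t\in[0,T]$:
\begin{enumerate}[{\rm a)}]
\item $u(t,x)\in\mathbb D^{1,2}$, and the maps $x\mapsto U(t,x)$ and $x\mapsto V(t,x)$ are continuous from $\R$ to $L^4(\Omega;\cH)$, with norms at most $M$;
\item $u(t,x)$, $U(t,x)$ and $V(t,x)$ are $\cW_{B_x}$-measurable, and the last two belong to $\cH_{B_x}$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By \eqref{hyper} and Lemma \ref{lem-cov}, $\|Du_n(t,x)\|_4\le(3^{n-1}nC^n/n!)^{1/2}$. Let $M<\infty$ be the sum of these bounds. Then both series in \eqref{UV} converge in $L^4(\Omega;\cH)$, uniformly in $x$. Each term is continuous in $x$ by \eqref{hyper}, since \eqref{cov-n} shows that $u_n(t,\cdot)$ is continuous in $L^2(\Omega)$.

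b) Since $DI_n(g)=nI_{n-1}(g)$ for symmetric $g$, it suffices to show that $f_n(\cdot,t,x)\in\cH_{B_x}^{\otimes n}$. This kernel is bounded, and wherever it is non-zero we have
\[
|x-x_j|\le\sum_{k=j}^n|x_{k+1}-x_k|<t-t_j\le T\qquad\mbox{for all }j.
\]
It remains to mollify. Let $\chi$ be a smooth probability density supported in $(-1,1)$. For $0<\varepsilon<T$, let $S_\varepsilon$ be the spatial convolution with $\varepsilon^{-1}\chi(\cdot/\varepsilon)$. As $|\xi|^{1-2H}|\widehat\chi(\varepsilon\xi)|^2$ is bounded in $\xi$, the operator $S_\varepsilon$ is bounded from $L^2(\R_+\times(x-T,x+T))$ to $\cH$. It sends test functions into $C_c^\infty(\R_+\times B_x)$, so its range lies in $\cH_{B_x}$. Hence $S_\varepsilon^{\otimes n}f_n(\cdot,t,x)\in\cH_{B_x}^{\otimes n}$. As $\varepsilon\to0$, these kernels converge to $f_n(\cdot,t,x)$ in $\cH^{\otimes n}$, by dominated convergence in the Fourier variables.
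\end{proof}

\section{Proofs of the main results}
\label{sec-main}

We prove the theorems in the order in which they were stated. From the first two subsections, the proof of Theorem \ref{QCLT} uses only the lower bound \eqref{lower}.

\subsection{Spatial ergodicity---Proof of Theorem \ref{EGD}}

By \eqref{spectral}, the spatial translation $\tau_h$ is a unitary operator on $\cH$, so $W\circ\tau_h$ has the same law as $W$. Since $f_n(\cdot,t,x+h)=\tau_h^{\otimes n}f_n(\cdot,t,x)$, replacing $W$ by $W\circ\tau_h$ in \eqref{chaos} turns $u(t,\cdot)$ into $u(t,\cdot+h)$. This gives strict stationarity.

Let $\Phi,\Psi$ be bounded measurable functions on $\R^\R$ which depend only on the coordinates $z_1,\ldots,z_k$, and let $A=\bigcup_jB_{z_j}$. By Lemma \ref{lem-local}b), we may apply Lemma \ref{lem-noise}b) to the sets $A$ and $A+h$. It yields
\[
\Cov\big(\Phi(u(t,\cdot)),\Psi(u(t,\cdot+h))\big)=O(|h|^{2H-2})\qquad\mbox{as }|h|\to\infty.
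\]
Every event in the product $\sigma$-field can be approximated in measure by cylinder events, so the process is mixing. \qed

\subsection{Limiting covariance---Proof of Theorem \ref{COV}}

We sum \eqref{cov-n} over $n$ and integrate over $x,y\in[-R,R]$, using $|\int_{-R}^Re^{-i\eta x}dx|^2=4\sin^2(R\eta)/\eta^2$. After the substitution $\eta=\zeta/R$, we obtain
\begin{equation}
\label{cov-F}
\frac{\E[F_R(t)F_R(s)]}{R}=4\int_0^T\!\int_\R\frac{\sin^2\zeta}{\zeta^2}\,\hG_{t-r}(\zeta/R)\,\hG_{s-r}(\zeta/R)\,q(r,\zeta/R)\,d\zeta\,dr.
\end{equation}
For $R\ge1$, \eqref{G-bounds} and \eqref{q-bound} bound the integrand by the integrable function $C\zeta^{-2}\sin^2(\zeta)(1+|\zeta|)^{1-2H}$. Since $\int_\R\zeta^{-2}\sin^2(\zeta)d\zeta=\pi$, dominated convergence gives \eqref{def-K}.

Let $t>0$. Since $q>0$, we have $K(t,t)>0$, and \eqref{cov-F} shows that $\sigma_R^2(t)>0$ for all $R>0$. By the same domination, $R\mapsto\sigma_R^2(t)/R$ is continuous on $[1,\infty)$. Consequently,
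\begin{equation}
\label{lower}
c(t)\coloneqq\inf_{R\ge1}\frac{\sigma_R^2(t)}{R}>0.
\end{equation}

For the last assertion, put $\rho(x)=\Cov(u(t,x),u(s,0))$. Lemmas \ref{lem-noise}b) and \ref{lem-local}b) give $|\rho|\le C\theta$, so $\rho$ is integrable. By \eqref{cov-n}, $\Cov(u(t,x),u(s,y))=\rho(x-y)$. Thus the left side of \eqref{cov-F} equals $\int_\R(2-|x|/R)_+\,\rho(x)dx$, which tends to $2\int_\R\rho(x)dx$. \qed

\begin{remark}
\label{rem-K}
In \cite[Theorem 1.2]{BHWXY} the limit is displayed as a function of $t\wedge s$, without the factor $(t-r)(s-r)$ and with $C_H$ in place of $c_H$. These appear to be misprints: the proof given there also produces this factor, in the form $(t-t_n)(s-t_n)$.
\end{remark}

\subsection{Quantitative CLT---Proof of Theorem \ref{QCLT}}
\label{sec-QCLT}

We bound the variance in \eqref{MS}. With the next section in mind, we allow two times $t,s\in[0,T]$. The operator $D$ is closed and $DL^{-1}$ is bounded on $L^2(\Omega)$. So, by Lemma \ref{lem-local}a), both commute with the integral defining $F_R$, and
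\[
\Gamma_R(t,s)\coloneqq\langle DF_R(t),-DL^{-1}F_R(s)\rangle_\cH=\int_{[-R,R]^2}Y_{x,y}\,dx\,dy,
\]
where $Y_{x,y}=\langle U(t,x),V(s,y)\rangle_\cH$.

We now use Lemma \ref{lem-noise} twice. First, $U(t,x)\in\cH_{B_x}$ and $V(s,y)\in\cH_{B_y}$ almost surely. Part a) and the Cauchy--Schwarz inequality give
\[
\|Y_{x,y}\|_2\le\theta(x-y)\,\|U(t,x)\|_4\,\|V(s,y)\|_4\le M^2\theta(x-y).
\]
Second, $Y_{x,y}$ is $\cW_{B_x\cup B_y}$-measurable. Part b) and \eqref{kappa} give
\begin{align*}
|\Cov(Y_{x,y},Y_{x',y'})|\le{}&M^4\,\theta(x-y)\,\theta(x'-y')\\
&\times\big[\theta(x-x')+\theta(x-y')+\theta(y-x')+\theta(y-y')\big].
\end{align*}
We integrate this over $[-R,R]^4$. By symmetry, the four terms contribute equally. In the first one, we integrate over $\R$ in $y$, $y'$ and $x'$, in this order, and then over $[-R,R]$ in $x$. The result is
\begin{equation}
\label{var-Gamma}
\Var\big(\Gamma_R(t,s)\big)\le8M^4\|\theta\|_{L^1(\R)}^3\,R.
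\end{equation}

Take $T=s=t$. For $R\ge1$, inequalities \eqref{MS}, \eqref{lower} and \eqref{var-Gamma} yield
\[
d_{\rm TV}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)\le\frac{4\sqrt2\,M^2\|\theta\|_{L^1(\R)}^{3/2}}{c(t)}\,R^{-1/2}.
\]
For $0<R<1$, it is enough to note that $d_{\rm TV}\le1\le R^{-1/2}$. \qed

\subsection{Functional CLT---Proof of Theorem \ref{FCLT}}

Since $T$ is arbitrary, we only have to prove tightness in $C([0,T])$ and convergence of the finite-dimensional distributions.

\begin{proof}[Proof of tightness]
By bilinearity, $R^{-1}\E|F_R(t)-F_R(s)|^2$ equals the right side of \eqref{cov-F} with $\hG_{t-r}\hG_{s-r}$ replaced by $(\hG_{t-r}-\hG_{s-r})^2$. By \eqref{G-bounds} and \eqref{q-bound}, for $R\ge1$,
\[
\frac{\E|F_R(t)-F_R(s)|^2}{R}\le C|t-s|^2\int_\R\frac{\sin^2\zeta}{\zeta^2}(1+|\zeta|)^{1-2H}d\zeta\le C|t-s|^2.
\]
As $F_R(0)=0$, the Kolmogorov--Chentsov criterion \cite[Theorem 23.7]{Kal21} provides continuous modifications and shows that they are tight.
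\end{proof}

\begin{proof}[Proof of finite-dimensional convergence]
Fix $b_1,\ldots,b_k\in\R$ and $t_1,\ldots,t_k\in[0,T]$, and let $X_R=R^{-1/2}\sum_jb_jF_R(t_j)$. By Theorem \ref{COV},
\[
\Var(X_R)\longrightarrow v\coloneqq\sum_{i,j}b_ib_jK(t_i,t_j).
\]
By the Cram\'er--Wold device, it suffices to show that $X_R$ converges in law to $N(0,v)$. This is clear if $v=0$. If $v>0$, it follows from \eqref{MS}, because
\[
\langle DX_R,-DL^{-1}X_R\rangle_\cH=\frac1R\sum_{i,j}b_ib_j\,\Gamma_R(t_i,t_j)
\]
has variance $O(1/R)$ by \eqref{var-Gamma}.
\end{proof}

\end{document}
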